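\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering with 1D confinement]{A short proof of
scattering for the nonlinear Schr\"odinger equation confined in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carles and Gallo on asymptotic
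completeness for the defocusing nonlinear Schr\"odinger equation with a
potential which is a function of one variable and is bounded below. A Morawetz
estimate in a single free direction controls the mass on hyperplanes, and the
Gagliardo--Nirenberg inequality inside these hyperplanes turns this control
into a space-time bound which implies scattering. The argument is identical in
all dimensions. It needs no fractional derivatives and no non-admissible
Strichartz estimates. The Cauchy problem and the wave operators are also
treated in full.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the behavior as $t\to\pm\infty$ of the solutions to
\begin{equation}\label{eq:nls}
 i\d_tu+\frac12\Delta u=V(x)u+|u|^{2\si}u,\qquad (x,y)\in\R\times\R^{d-1}.
\end{equation}
Throughout, $d\ge2$ and $0<\si<\frac2{d-2}$; a fraction with denominator $d-2$
is read as $+\infty$ when $d=2$. We also make the following standing
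hypothesis.

\begin{hyp}
$V\in L^2_{\rm loc}(\R;\R)$, and $V\ge-C_0$ for some constant $C_0$.
\end{hyp}

The operators $H=-\frac12\Delta+V$ and $M_x=-\frac12\d_x^2+V+C_0$ are then
essentially self-adjoint on test functions \cite[Theorem~X.28]{RS}, so their
closures are the operators defined by the natural closed quadratic forms.

The scattering theory of \eqref{eq:nls} is due to Carles and Gallo \cite{CG}.
It came after the work of Antonelli, Carles and Drumond Silva \cite{ACS} on the
harmonic potential, and that of Tzvetkov and Visciglia \cite{TV16} on
$\T\times\R^{d-1}$. To obtain asymptotic completeness in every dimension,
\cite{CG} proves an interaction Morawetz estimate on $\R^{d-1}$ and then refers
to \cite{Vi,TV16} for two more steps. The first is a proof by contradiction
that Lebesgue norms of the solution decay. The second converts this decay into
space-time bounds. It uses fractional Sobolev spaces in $x$ and the
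non-admissible Strichartz estimates of Foschi \cite{Fo}, whose exponents must
solve a large system of inequalities. Fractional norms and non-admissible
exponents also appear in the later works \cite{Luo,LMSZ} on focusing equations
in high dimension. Our purpose is to show that for \eqref{eq:nls} both steps can
be replaced by a few lines, and that a one-dimensional Morawetz estimate is
enough.

\smallbreak
Let $Z$ be the form domain of $H$ and $\tilde Z=\{f\in Z,\ yf\in L^2\}$, with
\[
 \|f\|_Z^2=\|f\|_{L^2}^2+\|M_x^{1/2}f\|_{L^2}^2+\|\nabla_yf\|_{L^2}^2,\qquad
 \|f\|_{\tilde Z}^2=\|f\|_Z^2+\|yf\|_{L^2}^2 .
\]
The flow $e^{-itH}$ preserves the norm of $Z$, and $Z\subset H^1(\R^d)$ because
\begin{equation}\label{eq:form}
 \|M_x^{1/2}f\|_{L^2_x}^2=\int_\R\Big(\frac12|\d_xf|^2+(V+C_0)|f|^2\Big)dx .
\end{equation}
We prove the three theorems of \cite{CG}. The third one is the main result.

\begin{theorem}[Cauchy problem]\label{th:cauchy}
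For $t_0\in\R$ and $u_0\in Z$, equation \eqref{eq:nls} has exactly one solution
$u\in C(\R;Z)$ with $u(t_0)=u_0$. It conserves the mass $\|u\|_{L^2}^2$ and the
energy
\[
 E(u)=\int_{\R^d}\Big(\frac12|\nabla u|^2+V|u|^2+\frac{|u|^{2\si+2}}{\si+1}\Big)dxdy,
\]
and it belongs to $C(\R;\tilde Z)$ when $u_0\in\tilde Z$.
\end{theorem}

\begin{theorem}[Existence of wave operators]\label{th:wave}
$1.$ Let $\si\ge\frac2{d-1}$ and $u_-\in Z$. Exactly one solution
$u\in C(\R;Z)$ satisfies $e^{itH}u(t)\to u_-$ in $Z$ as $t\to-\infty$. It lies in
$L^\infty(\R;Z)\cap L^p((-\infty,0];L^k_yL^2_x)$, with $(p,k)$ as in
Section~\ref{sec:stri}.\\
$2.$ Let $\si>\frac2d$ and $u_-\in\tilde Z$. Exactly one solution
$u\in C(\R;\tilde Z)$ satisfies $e^{itH}u(t)\to u_-$ in $\tilde Z$ as
$t\to-\infty$. In particular $e^{itH}u\in L^\infty((-\infty,0];\tilde Z)$.
\end{theorem}

\begin{theorem}[Asymptotic completeness]\label{th:AC}
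Let $\frac2{d-1}<\si<\frac2{d-2}$. To every solution $u\in C(\R;Z)$ of
\eqref{eq:nls} corresponds a unique $u_+\in Z$ such that
\[
 \lim_{t\to+\infty}\|u(t)-e^{-itH}u_+\|_Z=0 .
\]
\end{theorem}

Given the Cauchy theory, the proof of Theorem~\ref{th:AC} has three steps. The
largest mass carried by a hyperplane $\{y_1=s\}$ is in $L^3_t$
(Proposition~\ref{prop:mor}). Together with the energy, this quantity controls
$\|u(t)\|_{L^k_yL^\infty_x}$ (Lemma~\ref{lem:GN}). The latter is the norm which
governs the local theory, and H\"older's inequality in time concludes
(Section~\ref{sec:end}). Section~\ref{sec:wave} is not needed for this. The only
estimates we import are the Sobolev and Gagliardo--Nirenberg inequalities and
the non-endpoint Strichartz estimates for the free equation.

\begin{remark}
Most ingredients have earlier sources. The mixed norms and vector fields below,
and their use in Sections~\ref{sec:cauchy} and~\ref{sec:wave}, come from
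\cite{CG}, which builds on \cite{TV12,ACS}. For $V=0$, the Morawetz estimate for
the mass on hyperplanes is due to Planchon and Vega \cite{PV}. What we add is
Lemma~\ref{lem:GN}, together with the observation that it links this estimate
directly to the admissible framework. The lemma replaces both the fractional
embeddings of \cite{CG,TV16} and the Gagliardo--Nirenberg inequality on cubes
used in \cite{Vi}.
\end{remark}

\section{Technical preliminaries}

Replacing $u$ by $e^{-iC_0t}u$ and $V$ by $V+C_0$, we assume $V\ge0$ and $C_0=0$.
We set
\[
 n=d-1,\qquad F(u)=|u|^{2\si}u,\qquad s=y_1,\qquad z=(x,y_2,\dots,y_n)\in\R^n .
\]
Thus $\R^d$ is split in two ways, as $(x,y)$ and as $(s,z)$. Scalar products are
antilinear in the first argument. Since $\si<\frac2{d-2}$, we may fix $k$ such that
\begin{equation}\label{eq:k}
 \max(2,2\si,n\si)<k<\frac{2n}{d-2},\qquad\text{and we put }\ Y=L^k_yL^\infty_x .
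\end{equation}
Implicit constants depend only on $d$, $\si$ and $k$.

\subsection{An anisotropic Gagliardo--Nirenberg inequality}

\begin{lemma}\label{lem:GN}
There is $\alpha\in(0,1)$ such that, for all $f\in H^1(\R^d)$,
\[
 \|f\|_Y\lesssim\|f\|_{L^\infty_sL^2_z}^{\alpha}\|f\|_{H^1}^{1-\alpha}
 \lesssim\|f\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Integrate $\sup_x|f|^k\le k\int|f|^{k-1}|\d_xf|\,dx$ with respect to $y$, and the
Gagliardo--Nirenberg inequality
$\int|f|^{2+4/n}dz\lesssim\|f\|_{L^2_z}^{4/n}\|\nabla_zf\|_{L^2_z}^2$ with respect
to $s$. This gives
\[
 \|f\|_Y^k\le k\|f\|_{L^{2k-2}}^{k-1}\|f\|_{H^1},\qquad
 \|f\|_{L^{2+4/n}}^{2+4/n}\lesssim\|f\|_{L^\infty_sL^2_z}^{4/n}\|f\|_{H^1}^2 .
\]
Both $2k-2$ and $2+\frac4n$ lie in the open interval $(2,\frac{2d}{d-2})$. By
H\"older's and Sobolev's inequalities,
$\|f\|_{L^{2k-2}}\lesssim\|f\|_{L^{2+4/n}}^\beta\|f\|_{H^1}^{1-\beta}$ for some
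$\beta\in(0,1]$, and the first bound follows. For the second one, use
$\|f\|_{L^\infty_sL^2_z}^2\le2\|f\|_{L^2}\|\d_sf\|_{L^2}$.
\end{proof}

\subsection{Strichartz estimates}\label{sec:stri}

Define $r,q,p,\theta$ by
\[
 \frac1r=\frac12-\frac\si k,\qquad\frac2q=\frac{n\si}k,\qquad
 \frac2p=\frac n2-\frac nk,\qquad\frac{2\si}\theta=1-\frac2q .
\]
By \eqref{eq:k}, $r,q,p\in(2,\infty)$ and $0<\theta<\infty$. The pairs $(q,r)$,
$(p,k)$ and $(\infty,2)$ are admissible in $\R^n$: each is a pair $(a,b)$ with
$2\le b<\infty$ and $\frac2a=n(\frac12-\frac1b)<1$. Moreover,
\begin{equation}\label{eq:exp}
 \frac1{r'}=\frac{2\si}k+\frac1r,\qquad\frac1{q'}=\frac{2\si}\theta+\frac1q,\qquad
 \frac2p-\frac2\theta=\frac n2-\frac1\si .
\end{equation}
For a closed interval $I$, let
\[
 \|u\|_{S(I)}=\|u\|_{L^q(I;L^r_yL^2_x)}+\|u\|_{L^p(I;L^k_yL^2_x)},\qquad
 \|u\|_{X(I)}=\Big(\int_I\|u(t)\|_Y^\theta dt\Big)^{1/\theta}.
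\]
The initial time $t_0$ is a point of $I$, or $-\infty$ if $I$ is unbounded below.

\begin{proposition}[\cite{TV12,ACS}]\label{prop:stri}
If $u(t)=e^{-itH}\varphi-i\int_{t_0}^te^{-i(t-\tau)H}G(\tau)d\tau$, then
\[
 \|u\|_{L^\infty(I;L^2)}+\|u\|_{S(I)}\lesssim
 \|\varphi\|_{L^2}+\|G\|_{L^{q'}(I;L^{r'}_yL^2_x)},
\]
and $u\in C(I;L^2)$ when the right-hand side is finite.
\end{proposition}

\begin{proof}
For functions of $(t,y)$ alone and $-\frac12\Delta_y$ in place of $H$, this is the
classical Strichartz estimate \cite[Theorem~2.3.3]{Caz}. Now $e^{itM_x}$
preserves the norm of $L^2_x$, and $e^{itM_x}u$ solves the free equation in $y$
with source $e^{itM_x}G$. Apply the classical estimate to each of its
coordinates in an orthonormal basis of $L^2_x$, and take the $\ell^2$ norm.
Minkowski's inequality concludes, as $q',r'\le2\le q,r,p,k$.
\end{proof}

\subsection{Vector fields}

Let $A=(\mathrm{Id},M_x^{1/2},\nabla_y)$ and $\tilde A(t)=(A,\,y+it\nabla_y)$.
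Then $A$ commutes with $e^{-itH}$, $\tilde A(t)=e^{-itH}\tilde A(0)e^{itH}$, and
\[
 \|Af\|_{L^2}=\|e^{itH}f\|_Z,\qquad\|\tilde A(t)f\|_{L^2}=\|e^{itH}f\|_{\tilde Z}.
\]

\begin{lemma}\label{lem:A}
The following bounds hold, and \eqref{eq:AF} also holds with $\tilde A(t)$ in
place of $A$:
\begin{gather}
 \|f\|_Y\lesssim\|Af\|_{L^2},\qquad\|f\|_Y\lesssim\|Af\|_{L^k_yL^2_x},\label{eq:Y}\\
 \|AF(f)\|_{L^{r'}_yL^2_x}\lesssim\|f\|_Y^{2\si}\|Af\|_{L^r_yL^2_x},\label{eq:AF}\\
 \|F(f)-F(g)\|_{L^{r'}_yL^2_x}\lesssim
 \big(\|f\|_Y^{2\si}+\|g\|_Y^{2\si}\big)\|f-g\|_{L^r_yL^2_x}.\label{eq:dF}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:GN} and $H^1_x\subset L^\infty_x$ give \eqref{eq:Y}. From
$|\d F(f)|\lesssim|f|^{2\si}|\d f|$ and \eqref{eq:form} we get
$\|AF(f)\|_{L^2_x}\lesssim\|f\|_{L^\infty_x}^{2\si}\|Af\|_{L^2_x}$ for almost every
$y$. The same is true of
$y+it\nabla_y=ite^{i|y|^2/2t}\nabla_ye^{-i|y|^2/2t}$, because $F$ commutes with
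multiplication by a phase (the case $t=0$ is trivial). H\"older's inequality in
$y$ and \eqref{eq:exp} now give \eqref{eq:AF}, and likewise \eqref{eq:dF}.
\end{proof}

Write $\cN(u)(t)=-i\int_{t_0}^te^{-i(t-\tau)H}F(u(\tau))d\tau$. By
Proposition~\ref{prop:stri}, Lemma~\ref{lem:A} and H\"older's inequality in time,
there is $\eta>0$, independent of $I$ and $t_0$, such that
$\|u\|_{X(I)},\|v\|_{X(I)}\le\eta$ implies
\begin{align}
 \|A\cN(u)\|_{L^\infty(I;L^2)}+\|A\cN(u)\|_{S(I)}&\le\tfrac12\|Au\|_{S(I)},\label{eq:N1}\\
 \|\cN(u)-\cN(v)\|_{S(I)}&\le\tfrac12\|u-v\|_{S(I)},\label{eq:N2}
\end{align}
as well as \eqref{eq:N1} with $\tilde A$ in place of $A$.

\section{Cauchy problem}\label{sec:cauchy}

Sobolev's inequality in $\R^n$, applied to $y\mapsto\|f(\cdot,y)\|_{L^2_x}$, gives
\begin{equation}\label{eq:sob}
 \|f\|_{L^r_yL^2_x}+\|f\|_{L^k_yL^2_x}\lesssim\|f\|_Z,\qquad
 \|f\|_{L^2}\lesssim\|Af\|_{L^{r'}_yL^2_x},
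\end{equation}
since $q,p>2$. So $F$ is continuous from $Z$ to $L^{r'}_yL^2_x\subset Z'$. For
$u\in C(I;Z)$, equation \eqref{eq:nls} therefore makes sense in $Z'$, and it is
equivalent to
\begin{equation}\label{eq:duhamel}
 u=e^{-itH}\varphi+\cN(u)
\end{equation}
with $\varphi=e^{it_0H}u(t_0)$. The next lemma serves for finite and infinite
$t_0$ alike.

\begin{lemma}\label{lem:fix}
Let $\varphi\in Z$, $\delta=\|Ae^{-itH}\varphi\|_{S(I)}\lesssim\|\varphi\|_Z$, and
\[
 \cB=\big\{u,\ \|Au\|_{S(I)}\le2\delta,\
 \|Au\|_{L^\infty(I;L^2)}\le\|\varphi\|_Z+\delta\big\}.
\]
If $\|u\|_{X(I)}\le\eta$ for all $u\in\cB$, then \eqref{eq:duhamel} has a solution
in $\cB\cap C(I;Z)$. The same holds with $\tilde Z,\tilde A$ in place of $Z,A$.
\end{lemma}

\begin{proof}
As in Kato's method (see \cite{Caz}), $\cB$ is complete for the distance
$\|u-v\|_{S(I)}$, by weak compactness and lower semicontinuity of norms. The
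right-hand side of \eqref{eq:duhamel} maps $\cB$ to itself by \eqref{eq:N1}, and
is a contraction by \eqref{eq:N2}. Continuity in time is part of
Proposition~\ref{prop:stri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cauchy}]
Let $I$ be compact. By \eqref{eq:Y},
$\|u\|_{X(I)}\lesssim|I|^{1/\theta}\|u\|_{L^\infty(I;Z)}$, so Lemma~\ref{lem:fix}
provides a solution for a time depending only on $\|u_0\|_Z$. As
$C(I;Z)\subset S(I)$ by \eqref{eq:sob}, uniqueness follows from \eqref{eq:N2} on
short intervals. Hence every solution $u\in C(I;Z)$ has $Au\in S(I)$, and
\eqref{eq:N1} yields
\begin{equation}\label{eq:key}
 \|u\|_{X(I)}\le\eta\quad\Longrightarrow\quad
 \|Au\|_{L^\infty(I;L^2)}+\|Au\|_{S(I)}\lesssim\|Au(t_0)\|_{L^2}.
\end{equation}

The mass is constant, since $\frac d{dt}\|u\|_{L^2}^2=2\IM\langle u,Hu+F(u)\rangle=0$.
For the energy we regularize, and use the Strichartz bounds to pass to the limit
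(compare \cite{Oz}). The operators $e^{-\eps H}=e^{-\eps M_x}e^{\eps\Delta_y/2}$
commute with $A$. On $L^b_yL^2_x$, $1\le b<\infty$, they are contractions which
tend strongly to the identity as $\eps\to0$. Set $u_\eps=e^{-\eps H}u$ and
$F_\eps=e^{-\eps H}F(u)$. Then $u_\eps\in C^1(I;D(H^N))$ for all $N$, and
$i\d_tu_\eps=Hu_\eps+F_\eps$. By \eqref{eq:AF} and $q>2$,
\begin{equation}\label{eq:conv}
\begin{gathered}
 u_\eps\to u\ \text{ in }C(I;Z),\qquad Au_\eps\to Au\ \text{ in }L^2(I;L^r_yL^2_x),\\
 AF_\eps\to AF(u)\ \text{ in }L^2(I;L^{r'}_yL^2_x).
\end{gathered}
\end{equation}
With $R_\eps=F(u_\eps)-F_\eps$, we have
\begin{align*}
 \frac d{dt}E(u_\eps)&=2\RE\langle i\d_tu_\eps+R_\eps,\d_tu_\eps\rangle\\
 &=\IM\Big(2\langle M_x^{1/2}R_\eps,M_x^{1/2}u_\eps\rangle
 +\langle\nabla_yR_\eps,\nabla_yu_\eps\rangle+2\langle R_\eps,F_\eps\rangle\Big).
\end{align*}
In $L^2(I;L^{r'}_yL^2_x)$, $R_\eps\to0$ by \eqref{eq:dF} and $AR_\eps$ is bounded by
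\eqref{eq:AF}, so $AR_\eps\rightharpoonup0$. By \eqref{eq:sob}, we also have
$R_\eps\rightharpoonup0$ and $F_\eps\to F(u)$ in $L^2(I;L^2)$. Each of the three
terms thus pairs a weakly null family with a strongly convergent one, and its
integral over any subinterval of $I$ tends to $0$. So $E(u)$ is constant. It
follows that $u$ is global, with
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sup_{t\in\R}\|u(t)\|_Z\le\big(\|u_0\|_{L^2}^2+2E(u_0)\big)^{1/2}.
\end{equation}

If $u_0\in\tilde Z$, Lemma~\ref{lem:fix} shows that $u$ stays continuous in
$\tilde Z$, with $\tilde Au$ locally in $S$, as long as $\|\tilde Au(t)\|_{L^2}$
stays bounded. Then \eqref{eq:key} holds for $\tilde A$, and by \eqref{eq:Lambda}
its hypothesis is met on all intervals of some fixed length. So this norm cannot
blow up in finite time.
\end{proof}

\section{Existence of wave operators}\label{sec:wave}

Let $I=(-\infty,-T]$. We first check, in each case of Theorem~\ref{th:wave}, that
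for $T$ large the hypothesis of Lemma~\ref{lem:fix} holds for all $\varphi$ in a
neighborhood $U$ of $u_-$.

\subsection{Data in $Z$}
If $\si\ge\frac2n$, then $p\le\theta$ by \eqref{eq:exp}. For $u\in\cB$,
\eqref{eq:Y} gives
\[
 \|u\|_{X(I)}\le\|u\|_{L^p(I;Y)}^{p/\theta}\|u\|_{L^\infty(I;Y)}^{1-p/\theta}
 \lesssim\delta^{p/\theta}\|\varphi\|_Z^{1-p/\theta}.
\]
Here $\delta\lesssim\|Ae^{-itH}u_-\|_{S(I)}+\|\varphi-u_-\|_Z$, which is small for
$T$ large and $\varphi$ near $u_-$.

\subsection{Data in $\tilde Z$}
The function $g(x,y)=|t|^{n/2}e^{-it|y|^2/2}f(x,ty)$ satisfies
$\|g\|_Y=|t|^{2/p}\|f\|_Y$ and $\|g\|_{H^1}\lesssim\|\tilde A(t)f\|_{L^2}$. Hence
$\|f\|_Y\lesssim|t|^{-2/p}\|\tilde A(t)f\|_{L^2}$ by Lemma~\ref{lem:GN}. As $k$
tends to its upper bound in \eqref{eq:k},
\[
 \frac2p-\frac1\theta=\frac12\Big(n-\frac nk-\frac1\si\Big)\longrightarrow
 \frac12\Big(\frac d2-\frac1\si\Big).
\]
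If $\si>\frac2d$, we can thus choose $k$ so that $\frac2p>\frac1\theta$. Then
$\|u\|_{X(I)}\lesssim T^{1/\theta-2/p}\|\varphi\|_{\tilde Z}$ on $\cB$, which is
small for $T$ large.

\subsection{Proof of Theorem~\ref{th:wave}}
In the second case, read $\tilde Z,\tilde A$ for $Z,A$. Lemma~\ref{lem:fix} with
$t_0=-\infty$ and $\varphi=u_-$ gives a solution $u$ on $I$, which
Theorem~\ref{th:cauchy} extends to $\R$. It belongs to the announced spaces, and
by \eqref{eq:N1},
\[
 \|e^{itH}u(t)-u_-\|_Z\le\tfrac12\|Au\|_{S((-\infty,t])}\to0\quad\text{as }t\to-\infty .
\]
Let $v$ be another solution with this limit, and pick $t_0\in I$ such that
$e^{it_0H}v(t_0)\in U$. Lemma~\ref{lem:fix} and uniqueness for the Cauchy problem
show that $Av\in S(I)$ and $\|v\|_{X(I)}\le\eta$. Sending the initial time to
$-\infty$ in Duhamel's formula, we see that $u$ and $v$ solve the same equation
\eqref{eq:duhamel}. By \eqref{eq:N2}, $u=v$ on $I$, hence on $\R$. \qed

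\section{Asymptotic completeness}

Without potential, scattering in the energy space goes back to Ginibre and Velo
\cite{GV85} and Nakanishi \cite{Na}. Shorter proofs \cite{CGT,PV,GV10} rest on
the interaction Morawetz estimates introduced in \cite{CKSTT}, followed by a
subdivision of the time axis, and we keep this scheme. The weight $|y|$ used in
\cite{ACS,CG} bounds a derivative of order $\frac{4-d}2$ of $\int|u|^2dx$, which
is hard to exploit for $d\ge5$. Like \cite{PV}, we use the weight $|y_1|$, which
bounds one full derivative of $\int|u|^2dz$ whatever the dimension. The two
choices coincide when $d=2$.

\subsection{A Morawetz estimate in one direction}

\begin{proposition}\label{prop:mor}
Every solution $u\in C(\R;Z)$ satisfies, with $\Lambda$ as in \eqref{eq:Lambda},
\[
 \int_\R\|u(t)\|_{L^\infty_sL^2_z}^6dt\le8\Lambda^6 .
\]
\end{proposition}

\begin{proof}
We argue from the balance laws, as in \cite{GV10} and in the div-curl lemma of
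\cite{WZ}. Fix a compact interval $I$, and let $v=u_\eps$, $G=F_\eps$ be as in
\eqref{eq:conv}. Write $(f,g)=\int\bar fg\,dz$ and $f'=\d_sf$, and consider the
following functions of $(t,s)$:
\begin{gather*}
 \rho=(v,v),\qquad j=\IM(v,v'),\qquad\kappa=(v',v'),\\
 a=2\IM(v,G),\qquad b=\RE\big((G,v')-(v,G')\big).
\end{gather*}
They belong to $C(I;L^1_s)$ together with all their $s$-derivatives, and
$j^2\le\rho\kappa$. We have $\d_tv=\frac i2v''-iKv-iG$, where
$K=-\frac12\Delta_z+V(x)$ is symmetric on $L^2_z$ and commutes with $\d_s$. So $K$
disappears from the time derivatives of $\rho$ and $j$:
\[
 \d_t\rho=-j'+a,\qquad
 \d_tj=\tfrac12\RE\big((v,v''')-(v',v'')\big)+b=\tfrac14\rho'''-\kappa'+b .
\]
Let $m(t,s)=\int_{-\infty}^s\rho$, so that $\d_tm=-j+\int_{-\infty}^sa$.
Integrating by parts in $s$,
\begin{align*}
 \frac d{dt}\int mj\,ds
 &=\int\Big(\frac14(\rho')^2+\rho\kappa-j^2+mb+j\int_{-\infty}^sa\Big)ds\\
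 &\ge\frac14\int(\rho')^2ds+\int mb\,ds-\|j\|_{L^1_s}\|a\|_{L^1_s}.
\end{align*}
Since $0\le m\le\Lambda^2$ and $\|j\|_{L^1_s}\le\Lambda^2$, we obtain
\begin{equation}\label{eq:mor}
 \frac14\iint_{I\times\R}(\rho')^2\le2\Lambda^4-\iint_{I\times\R}mb
 +\Lambda^2\|a\|_{L^1(I\times\R)}.
\end{equation}

Now let $\eps\to0$. By \eqref{eq:conv} and H\"older's inequality, $a$ and $b$
converge in $L^1(I\times\R)$ to the same expressions with $(u,F(u))$ in place of
$(v,G)$, that is,
\[
 a\to0,\qquad b\to-P',\qquad\text{where }P=\frac\si{\si+1}\int|u|^{2\si+2}dz\ge0 .
\]
In particular $P(t)\in W^{1,1}(\R)$ for almost every $t$. Also, $m$ converges
uniformly to $m_0=\int_{-\infty}^s(u,u)$. Hence
$\iint mb\to\iint m_0'P\ge0$, and \eqref{eq:mor} gives
\[
 \limsup_{\eps\to0}\iint_{I\times\R}(\rho')^2\le8\Lambda^4 .
\]
Finally $\sup_s\rho^{3/2}\le\frac34\int\rho^{1/2}|\rho'|ds$, so
$\|v\|_{L^\infty_sL^2_z}^6\le\Lambda^2\int(\rho')^2ds$. As $v\to u$ in
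$C(I;Z)\subset C(I;L^\infty_sL^2_z)$ and $I$ is arbitrary, the proposition follows.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Assume $\si>\frac2n$, which by \eqref{eq:exp} means $p<\theta$. By
Lemma~\ref{lem:GN} and Proposition~\ref{prop:mor}, $u$ belongs to
$L^{6/\alpha}(\R;Y)\cap L^\infty(\R;Y)$. We can therefore fix a finite
$\ell>\theta$ such that $u\in L^\ell(\R;Y)$.

Let $I\subset[T,\infty)$ be a compact interval with $\|u\|_{X(I)}=\eta$. By
\eqref{eq:Y} and \eqref{eq:key},
$\|u\|_{L^p(I;Y)}\lesssim\|Au\|_{S(I)}\lesssim\Lambda$. As $p<\theta<\ell$,
H\"older's inequality gives, for a fixed $\gamma\in(0,1)$,
\[
 \eta=\|u\|_{L^\theta(I;Y)}\le\|u\|_{L^p(I;Y)}^{1-\gamma}\|u\|_{L^\ell(I;Y)}^\gamma
 \lesssim\Lambda^{1-\gamma}\|u\|_{L^\ell([T,\infty);Y)}^\gamma .
\]
The right-hand side tends to $0$ as $T\to\infty$. So for $T$ large no such
interval exists. Since $t\mapsto\|u\|_{X([T,t])}$ is continuous and vanishes at
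$t=T$, this means that $\|u\|_{X([T,\infty))}\le\eta$.

Then \eqref{eq:key} gives $Au\in S([T,\infty))$. For $T\le t_1\le t_2$,
\eqref{eq:N1} with $t_0=t_1$ yields
\[
 \|e^{it_2H}u(t_2)-e^{it_1H}u(t_1)\|_Z\le\tfrac12\|Au\|_{S([t_1,\infty))},
\]
which tends to $0$ as $t_1\to\infty$ because $p$ and $q$ are finite. Thus
$e^{itH}u(t)$ has a limit $u_+$ in $Z$. Since $e^{itH}$ preserves the norm of $Z$,
this proves Theorem~\ref{th:AC}. \qed

\end{document}
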